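\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\GeoOpt}{GeoOpt}
\newcommand{\dashint}{\mathop{\rlap{\hspace{0.15em}--}\!\int}\nolimits}

\begin{document}

\title[Sharp local Poincar\'e inequalities]{Sharp dependence on the dimension in local Poincar\'e inequalities under the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the best constant in the local $(1,1)$-Poincar\'e inequality on $CD(0,N)$ spaces grows with $N$, for every dilation $\lambda\ge1$ of the ball. The behaviour changes at $\Lambda=(5+4\sqrt2)/7$. For $\lambda\le\Lambda$, and in particular for the strong inequality, the constant is $\Lambda^{N+o(N)}$. For $\lambda>\Lambda$ it is asymptotic to $2\frac{\lambda+1}{\lambda-1}\lambda^N/N$. The upper bounds extend to all $CD(K,N)$ spaces, and the spaces are allowed to branch.
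\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curvature-dimension condition $CD(K,N)$ of Sturm \cite{S} and of Lott and Villani \cite{LV09} uses optimal transport to express a lower bound $K$ on the Ricci curvature and an upper bound $N$ on the dimension of a metric measure space $(X,d,m)$. One of its main analytic consequences is the local Poincar\'e inequality
\begin{equation}\label{PI}
 \dashint_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\,dm\le Cr\dashint_{B(x,\lambda r)}g\,dm .
\end{equation}
Here $u$ is continuous, $g$ is an upper gradient of $u$, and both $\langle u\rangle_A$ and $\dashint_Au\,dm$ denote the average over $A$. Rajala \cite[Theorem 1.1]{R} proved \eqref{PI} with $\lambda=2$ in every $CD(K,N)$ space in the sense of Sturm. For $K=0$ his constant is $2^{N+3}$.

We find the optimal growth in $N$, for all $\lambda\ge1$. Let $C(N,\lambda)$ be the least constant with which \eqref{PI} holds for all balls in all $CD(0,N)$ spaces, and put
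\[
 \Lambda=\frac{5+4\sqrt2}{7}=1.5224\ldots
\]

\begin{theorem}\label{thm:main}
Let $\lambda\ge1$ be fixed and let $N\to\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\lambda\le\Lambda$, then $C(N,\lambda)^{1/N}\to\Lambda$.
\item If $\lambda>\Lambda$, then $\displaystyle C(N,\lambda)=(2+o(1))\,\frac{\lambda+1}{\lambda-1}\,\frac{\lambda^N}{N}$.
\end{enumerate}
\end{theorem}

Thus the best constant in Rajala's inequality is $(6+o(1))2^N/N$, and the best constant in the strong inequality, where $\lambda=1$, is $\Lambda^{N+o(N)}$.

The upper bounds hold for all $K$ and $N$. With $K^-=\max\{-K,0\}$ and $\kappa=\sqrt{K^-/(N-1)}$, write
\[
 \Theta(D)=\Big(\frac{\sinh\kappa D}{\kappa D}\Big)^{N-1}\le\min\big\{e^{\sqrt{(N-1)K^-}D},\,e^{K^-D^2/6}\big\},
\]
where $\Theta=1$ if $K\ge0$.

\begin{theorem}\label{thm:upper}
Every $CD(K,N)$ space with $K\in\R$ and $N\in(1,\infty)$ satisfies \eqref{PI} with the following constants.
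\begin{enumerate}[\upshape(i)]
\item For $1\le\lambda\le\Lambda$ and $\eps>0$, one can take $C=C_0(\Lambda+\eps)^N\Theta(C_0r)$, where $C_0$ depends only on $\lambda$ and $\eps$.
\item For $\lambda>\Lambda$, one can take
\[
 C=\Big(\frac{2(\lambda+1)}{(\lambda-1)(N-1)}+C_0q^N\Big)\lambda^N\Theta(C_0r),
\]
where $C_0$ and $q\in(0,1)$ depend only on $\lambda$.
\end{enumerate}
\end{theorem}

On Riemannian manifolds the strong inequality goes back to Buser \cite{B}. For $K=0$ and $\lambda=2$, Lott and Villani \cite{LV07} obtained $C=2^{2N+1}$ in nonbranching spaces. Rajala \cite{R1} obtained $2^{N+2}$ under the Lott--Villani condition. He also showed there that $2^{N+2}$ works for $\lambda=1$ if the entropy is convex along all geodesics. In general the dilation can be removed by chaining \cite{HK}, at the price of a larger constant. In essentially nonbranching spaces, localization \cite{K,CM,HM} gives constants that are sharp in terms of the diameter of a set, with the geodesic hull of the set on the right-hand side. For balls this leads to $\lambda=2$ and a constant of order $2^N$.

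The number $\Lambda$ arises as follows. If a measure has density at most $h^{-N}$, think of $h$ as its height. Heights are concave along suitable Wasserstein geodesics. We want to join two measures $P$ and $Q$ of height one inside the unit ball, staying as high as possible. Join both to the centre, and then gradually straighten this path between $Q$ and the point at distance $a$ from the centre towards $P$. The straightened part stays in the ball for length $1-a$, and after this length it has height at least
\begin{equation}\label{theta}
 a+\frac{(1-a)^2}{1+a}=2(1+a)+\frac4{1+a}-5\ \ge\ 4\sqrt2-5=\frac1\Lambda .
\end{equation}
To show that no other route is better, we build weighted three-dimensional Finsler manifolds. We do not determine the best base for Riemannian manifolds, nor the value of $C(N,\lambda)$ for a fixed $N$.

Section \ref{sec:pre} contains the background and a density estimate. The straightening is done in Section \ref{sec:chain}, and Theorem \ref{thm:upper} is deduced from it in Section \ref{sec:PI}. Sections \ref{sec:large} and \ref{sec:small} give the examples which complete the proof of Theorem \ref{thm:main}.

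\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use Sturm's definition of $CD(K,N)$ with $1<N<\infty$, and assume $\spt m=X$. Then $X$ is geodesic and boundedly compact \cite{S}. A Borel function $g\ge0$ is an upper gradient of $u$ if
\[
 |u(\gamma_0)-u(\gamma_1)|\le d(\gamma_0,\gamma_1)\int_0^1g(\gamma_t)\,dt
\]
for all constant speed geodesics $\gamma\colon[0,1]\to X$. We write $e_t(\gamma)=\gamma_t$. For measures $\mu_0,\mu_1$ of the same finite mass, $\GeoOpt(\mu_0,\mu_1)$ is the set of measures $\pi$ on geodesics such that $(e_0,e_1)_\#\pi$ is an optimal coupling of $\mu_0$ and $\mu_1$ for the cost $d^2$. Since $\log\Theta$ is convex, $\Theta(D)^k\le\Theta(kD)$ for $k\ge1$.

\subsection{Geodesics with bounded density}
The next lemma is a version of \cite[Theorem 1.3]{R} in which the two endpoints have different bounds. The proof is Rajala's minimization of the excess mass, which is based on a suggestion of Sturm.

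\begin{lemma}\label{lma:geo}
Let $\mu_0,\mu_1$ be measures of equal mass in a $CD(K,N)$ space, with $d\le D$ on $\spt\mu_0\times\spt\mu_1$. Suppose that $\mu_i\le h_i^{-N}m$, where $h_i\ge0$ and $h_i=0$ means that there is no condition. Then there is $\pi\in\GeoOpt(\mu_0,\mu_1)$ with
\[
 (e_t)_\#\pi\le\Theta(D)\big((1-t)h_0+th_1\big)^{-N}m\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
By approximation and compactness we may assume $h_0,h_1>0$. Put
\[
 M=\cosh(\kappa D/2)^{N-1}\big((h_0+h_1)/2\big)^{-N}.
\]
Consider a part of mass $v$ of an optimal plan. The $CD(K,N)$ inequality gives a midpoint $\nu'=\rho'm+\nu'^s$ of its two marginals with $\int(\rho')^{1-1/N}dm\ge vM^{-1/N}$. By H\"older's inequality,
\begin{equation}\label{spread}
 m(\{\rho'>0\})\ge v/M .
\end{equation}

The midpoints of $\mu_0$ and $\mu_1$ form a compact convex set. This set is stable under replacing the midpoint of a part of a plan by another midpoint of that part. On it the convex functional
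\[
 \mathcal F(\rho m+\nu^s)=\int(\rho-M)^+dm+\nu^s(X)
\]
is lower semicontinuous; see \cite[Sections 3.2 and 3.3]{R} for these facts. Among the minimizers of $\mathcal F$ choose $\nu=\rho m+\nu^s$ with $m(\{\rho>M\})$ maximal. This is possible because, for a countable convex combination of minimizers, the set $\{\rho>M\}$ is the union of the corresponding sets.

Suppose $\mathcal F(\nu)>0$. Let $A$ be the union of $\{\rho>M+\eta\}$ and an $m$-null set carrying $\nu^s$. For small $\eta>0$ we have $\nu(A)>Mm(\{\rho>M\})$. Take $\nu'$ as in \eqref{spread} for the part of the plan passing through $A$. For small $s>0$ consider the midpoint $\nu-s\nu|_A+s\nu'$. The subtraction lowers $\mathcal F$ by $s\nu(A)$, and the addition raises it by at most $s\nu(A)$. So this midpoint is a minimizer, and its density exceeds $M$ almost everywhere on $\{\rho'>0\}$. By \eqref{spread} this contradicts the choice of $\nu$. Hence $\nu\le Mm$.

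Now bisect repeatedly. The transport distances are halved at each step, and $\prod_{j\ge1}\cosh(2^{-j}s)=\sinh(s)/s$. This gives the bound for dyadic $t$, and then for all $t$ by continuity.
\end{proof}

Taking a point mass for $\mu_0$ gives
\begin{equation}\label{BG}
 m(B(x,tR))\ge t^Nm(B(x,R))/\Theta(R),\qquad 0<t\le1 .
\end{equation}

\begin{remark}
The lemma already gives \eqref{PI} with $\lambda=1$ and the explicit constant $2^{N+1}\Theta(r)^2$. Let $B=B(x,r)$ and $f=\operatorname{sgn}(u-\langle u\rangle_B)$. The measures $(f-\langle f\rangle_B)^\pm m|_B$ have equal mass, and their density bounds add up to $2$. Contract both halfway towards $x$, and then transport one result to the other. All the geodesics used stay in $B$. Each of the two stages contributes at most $2^N\Theta(r)^2r\int_Bg\,dm$ to $\int_Bu(f-\langle f\rangle_B)\,dm=\int_B|u-\langle u\rangle_B|\,dm$.
\end{remark}

\subsection{Finsler manifolds}\label{sec:finsler}
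On a smooth reversible Finsler $n$-manifold with a smooth positive measure, the weighted Ricci curvature along a geodesic is
\[
 \mathrm{Ric}_N=\mathrm{Ric}+\Psi''-(\Psi')^2/(N-n).
\]
Here $e^{-\Psi}$ is the density with respect to the volume of the osculating Riemannian metric. By Ohta \cite[Theorem 1.2]{O}, a complete manifold with $\mathrm{Ric}_N\ge0$ is a $CD(0,N)$ space. The proof uses the curvature bound only along the transport geodesics. Thus it applies to a compact domain $X$ which contains all minimizing geodesics between its points, provided that $\mathrm{Ric}_N\ge0$ on $X$.

By approximation and the stability of the curvature-dimension condition \cite[Theorem 3.1]{S}, it follows that a convex polygon in any normed plane is a $CD(0,N)$ space with the measure $h^{N-2}\mathcal L^2$, if $N>2$ and $h\ge0$ is concave.

\section{Straightening of random chains}\label{sec:chain}

In this section $X$ is a $CD(K,N)$ space. We fix a rational $\alpha\in(0,1]$ and numbers
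\[
 0<\theta<\min\{\alpha,1/\Lambda\},\qquad 1<L\le2 .
\]
The constant $C_0$ depends only on $\alpha$, $\theta$ and $L$.

We straighten by repeatedly taking midpoints, as in Birkhoff's curve shortening. Optimal transport controls lengths only on average, so at each step we discard the geodesics that are too long. This loses only a constant factor in the mass, because the number of steps does not depend on $N$.

\begin{lemma}\label{lma:chain}
Let $\nu_0\le\alpha^{-N}m$ be concentrated on $B(x,\alpha)\cap\{u=0\}$, and let $\nu_1\le m$ be concentrated on $B(x,1)\cap\{u=1\}$. If both have mass $v$, then
\[
 v\le C_0\Theta(C_0)\,\theta^{-N}\int_{B(x,L)}g\,dm .
\]
\end{lemma}

\begin{proof}
Fix $n$ with $\alpha n\in\mathbb N$ and $n+3<Ln$. Let $I=\{-\alpha n,\dots,n\}$.

\emph{Step 1: a schedule of moves.} We start with the heights $h_i=|i|/n$, $i\in I$, and with a mark at the index $n$. There are two kinds of moves. A \emph{relaxation} replaces $h_i$ by $(h_{i-1}+h_{i+1})/2$ at an unmarked interior index. A \emph{shift} moves the mark to a neighbouring index, and is allowed when both indices have height at least $\theta$. The sequence $(h_i)$ stays convex, so heights never decrease.

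We perform rounds $k=1,\dots,\alpha n$. At the start of round $k$ the mark is at $n-2k+2$, and $h_i\ge\theta$ for $i\ge n-2k+2$. Relax the indices $-k<i<n$ cyclically. When the marked index is due, shift the mark one step to the right, relax, and shift it back. The heights on $[-k,n]$ converge to the affine function with end values $a=k/n$ and $1$. Its value at $n-2k$ is the left-hand side of \eqref{theta}. So after finitely many cycles $h_i\ge\theta$ for all $i\ge n-2k$, and we shift the mark to $n-2k$. In the last round the affine function is at least $\alpha>\theta$ everywhere. There we continue until all heights are at least $\theta$, and shift the mark to $-\alpha n$.

The total number $J$ of moves depends only on $\alpha,\theta,L$. Fix $\eta>0$ with $J\eta<1/2$ and $(n+3)(1+\eta)^J<Ln$.

\emph{Step 2: measures on chains.} For $l=0,\dots,J$ we construct a measure $\Omega_l$ on $X^I$. With the heights and the mark obtained after $l$ moves, it has the following properties.
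\begin{enumerate}[(a)]
\item Its $i$-th marginal is at most $\Theta(10)^{l+1}h_i^{-N}m$.
\item Almost everywhere $d(x_i,x_{i+1})\le\delta_l:=(1+\eta)^l/n$ for all $i$.
\item Almost everywhere $d(x,x_i)\le|i|/n$, if $i$ has never been relaxed.
\item Almost everywhere $u(x_j)\ge1-l\eta$, where $j$ is the marked index.
\end{enumerate}
By (b) and (c) all the points lie in $B(x,5)$.

For $\Omega_0$, take the plans $\pi_0,\pi_1$ given by Lemma \ref{lma:geo} from $v\delta_x$ to $\nu_0,\nu_1$. Choose $(\gamma,\gamma')$ according to $\pi_0\otimes\pi_1/v$, and put $x_{-i}=\gamma_{i/(\alpha n)}$ and $x_i=\gamma'_{i/n}$ for $i\ge0$. The mass of $\Omega_0$ is $v$.

Suppose that the next move is a relaxation at $i$. Apply Lemma \ref{lma:geo} to the marginals $i-1$ and $i+1$ of $\Omega_l$. By (b) and optimality, the mean square length of the geodesics is at most $(2\delta_l)^2$. Keep only those of length at most $2\delta_{l+1}$. They carry at least the fraction $1-(1+\eta)^{-2}\ge\eta$ of the mass. For such a geodesic $\gamma$ put $x_i=\gamma_{1/2}$. Choose $(x_p)_{p<i}$ from the conditional law of $\Omega_l$ given $x_{i-1}=\gamma_0$, and choose $(x_p)_{p>i}$ from the conditional law given $x_{i+1}=\gamma_1$. This defines $\Omega_{l+1}$. The distributions of the left and right parts of the chain have only decreased, so (a)--(d) hold.

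Suppose that the next move is a shift between $i$ and $i+1$, made in round $k$. Apply Lemma \ref{lma:geo} to these two marginals, and keep the geodesics of length at most $\delta_{l+1}$. Again they carry at least the fraction $\eta$ of the mass. The index $-k$ has not been relaxed, and $-k\le i\le n-2k+2$. Hence these geodesics stay within distance
\[
 k/n+(i+k+1)\delta_J\le(n+3)\delta_J<L
\]
of $x$. At each time their density is at most $\Theta(10)^{J+1}\theta^{-N}$. So those with $|u(\gamma_0)-u(\gamma_1)|>\eta$ have mass at most
\[
 E=\eta^{-1}\Theta(10)^{J+1}\theta^{-N}\int_{B(x,L)}g\,dm .
\]
Discard them too, and attach the left and right parts of the chain as before. Then (a)--(d) hold.

At the end the mark is at $-\alpha n$, and the marginal there is at most $\nu_0$. By (d) this forces $\Omega_J=0$. On the other hand, the mass of $\Omega_J$ is at least $\eta^Jv-JE$.
\end{proof}

We pass to general functions by the standard truncation argument.

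\begin{proposition}\label{prop:median}
Let $M$ be a median of $u$ in $B(x,R)$. Let $\nu\le\alpha^{-N}m$ be concentrated on $B(x,\alpha R)$, with $\nu(X)\le m(B(x,R))$. Then
\[
 \int|u-M|\,d\nu\le C_0\Theta(C_0R)\,\theta^{-N}R\int_{B(x,LR)}g\,dm .
\]
\end{proposition}

\begin{proof}
By scaling assume $R=1$. For $\eps>0$ and $j\ge0$ put $M_j=M+j\eps$. The function $\min\{1,(M_{j+1}-u)^+/\eps\}$ has the upper gradient $\eps^{-1}g\chi_{\{M_j<u<M_{j+1}\}}$. Let $\nu_0=\frac12\nu|_{\{u\ge M_{j+1}\}}$. Since $M$ is a median, there is $\nu_1\le m$ of the same mass on $B(x,1)\cap\{u\le M\}$. Lemma \ref{lma:chain} gives
\[
 \eps\,\nu(\{u\ge M_{j+1}\})\le2C_0\Theta(C_0)\theta^{-N}\int_{B(x,L)\cap\{M_j<u<M_{j+1}\}}g\,dm .
\]
Summing over $j$ and letting $\eps\to0$ bounds $\int(u-M)^+d\nu$. The same argument applies to $-u$.
\end{proof}

\section{Local Poincar\'e inequalities using the chains}\label{sec:PI}

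\begin{proof}[Proof of Theorem \ref{thm:upper}]
By scaling assume $r=1$. Put $\Theta_0=\Theta(2\lambda)$, and normalize $m$ so that $m(B(x,\lambda))=\Theta_0\lambda^N$. By \eqref{BG}, $m(B(x,R))\ge R^N$ for $R\le\lambda$. In particular the uniform probability measure $\mu$ on $B(x,1)$ satisfies $\mu\le m$. For every $M\in\R$ the left-hand side of \eqref{PI} is at most $2\int|u-M|\,d\mu$. Write
\[
 G=\int_{B(x,\lambda)}g\,dm=\Theta_0\lambda^N\dashint_{B(x,\lambda)}g\,dm .
\]
In both cases we choose $R\in(\lambda/2,\lambda)$, put $L=\lambda/R$, and let $M$ be a median of $u$ in $B(x,R)$.

(i) Since $1/\lambda\ge1/\Lambda$, we can choose $R$, a rational $\alpha<1/\lambda$ and $\theta<\min\{\alpha,1/\Lambda\}$ with $\lambda/(R\theta)\le\Lambda+\eps$. Contract $\mu$ towards $x$ by the factor $\alpha R$, using Lemma \ref{lma:geo}. During the contraction the density is at most $\Theta_0(\alpha R)^{-N}$. If $\mu'$ is the final measure, Proposition \ref{prop:median} applies to $\nu=\Theta_0^{-1}R^N\mu'$. Therefore
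\[
 \int|u-M|\,d\mu\le\Theta_0\big((\alpha R)^{-N}+C_0R\,\Theta(C_0R)(R\theta)^{-N}\big)G,
\]
and (i) follows.

(ii) Since $1/\lambda<1/\Lambda$, we can choose $R$ and $s\in(0,1)$ so that
\[
 \alpha=(1+(\lambda+1)s)/R
\]
is rational and less than $1/\Lambda$. Put $h=1+(\lambda-1)s$ and take $\theta\in(\alpha/h,\alpha)$. Transport $\mu$ to the uniform probability measure on $B(x,\lambda)$ by Lemma \ref{lma:geo}. The geodesics have length at most $\lambda+1$, and up to time $s$ they stay in $B(x,\alpha R)$. The intermediate measures satisfy $\mu_t\le\Theta_0(1+(\lambda-1)t)^{-N}m$. As $h/\alpha\le R$, Proposition \ref{prop:median} applies to $\nu=\Theta_0^{-1}(h/\alpha)^N\mu_s$. Therefore
\[
 \int|u-M|\,d\mu\le\Theta_0\Big(\int_0^s\frac{(\lambda+1)\,dt}{(1+(\lambda-1)t)^N}+C_0R\,\Theta(C_0R)\Big(\frac{\alpha}{h\theta}\Big)^N\Big)G .
\]
This gives (ii) with $q=\alpha/(h\theta)$.
\end{proof}

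\section{Sharpness for large dilations}\label{sec:large}

\begin{proposition}\label{prop:triangle}
For every $\lambda>1$ we have $\displaystyle\liminf_{N\to\infty}N\lambda^{-N}C(N,\lambda)\ge2\frac{\lambda+1}{\lambda-1}$.
\end{proposition}

\begin{proof}
Fix $s>\frac{\lambda-1}{\lambda+1}$, and then a small $\eps>0$. Let $X$ be the triangle in $(\R^2,\|\cdot\|_1)$ with vertices $o=(0,0)$, $P=(1-\eps,0)$ and $(0,\lambda+1)$. Put
\[
 \xi=1-\eps-x+y,\qquad h_1=(1-\eps)x+y,\qquad h_2=1-3\eps+s\xi .
\]
With $m=\min\{h_1,h_2\}^{N-2}\mathcal L^2$ this is a $CD(0,N)$ space.

Let $R\in\{1,\lambda\}$. On $\{x,y\ge0,\ x+y\le R\}$ the function $h_1$ has its only maximum at $(0,R)$. Near this point $h_1<h_2$, and $X$ agrees with the quadrant. Since $h_1$ is homogeneous, it follows that $m(B(o,\lambda))=(1+o(1))\lambda^Nm(B(o,1))$.

The function $\xi\ge0$ is $1$-Lipschitz on $X$ and vanishes only at $P$, where $h_2<h_1<1$. Fix $\eta>0$ so small that $\{\xi\le2\eta\}$ lies in $B(o,1)\cap\{h_2<h_1<1\}$. On $(0,2\eta)$ the measure $\xi_\#m$ has density $\varphi(t)=\mathrm{const}\cdot t(1-3\eps+st)^{N-2}$. So $A=\{\xi<\eta\}$ satisfies
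\[
 m(A)=(1+o(1))\frac{1-3\eps+s\eta}{sN}\,\varphi(\eta),\qquad v:=\frac{m(A)}{m(B(o,1))}\to0 .
\]
Approximating $\chi_A$ by Lipschitz functions of $\xi$ in \eqref{PI}, we get
\[
 2v(1-v)\le C(N,\lambda)\,\varphi(\eta)/m(B(o,\lambda)).
\]
Hence the lower limit is at least $2(1-3\eps)/s$, which proves the claim.
\end{proof}

Together with Theorem \ref{thm:upper}, this proves Theorem \ref{thm:main} for $\lambda\ge\Lambda$.

\section{Sharpness for small dilations}\label{sec:small}

We look for a Finsler manifold with a strictly concave function $h$ such that the unit ball has two regions where $h$ is almost $1$, separated by a region where $h$ is at most slightly above $1/\Lambda$. A high power of $h$ will be the weight. We first construct a polyhedral norm for which $1-e^{-y}$ plays the role of $h$. Then we prove the separation, and finally we smooth the norm.

\subsection{Four vector fields}
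Fix a small $\eps\in(0,1/10)$. We use coordinates $(t,y,z)$ on $\R^3$, with origin $o$. Let $\tau(t)$ be smooth and odd, with $0\le\tau'\le1$, equal to $t$ for $|t|\le1-\eps$, and equal to a constant less than $1$ for $t\ge1$. Put
\[
 a=\frac1{1-\tau},\qquad b=\frac1{1+\tau},\qquad c=ab=\frac{a+b}2,\qquad k=\frac{c'}c .
\]
Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi=0$ near $0$ and $\chi=1$ on $[\eps,\infty)$. The function $w_0=(1+t)^2-(1-t)^{-1}$ satisfies $0<w_0<1/3$ on $(0,\frac12]$, with $w_0(\frac12)=\frac14$ and $w_0'(\frac12)=-1$. We choose two more functions of $t$.
\begin{itemize}
\item $w$ is odd and $C^1$, and $w=\chi w_0$ on $[0,\frac12]$. On $[\frac12,\frac45)$ it is positive with $-1\le w'\le0$, and it vanishes on $[\frac45,\infty)$.
\item $\beta$ is even and smooth, with values in $[0,1]$. It equals $\chi$ on $[0,\frac35]$ and vanishes on $[\frac7{10},\infty)$.
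\end{itemize}
Note that $w'=\beta=0$ wherever $w=0$. Set $\mu=2-\tau'-\beta\ge0$ and $Z=e^{2y}\partial_z$, and define
\begin{gather*}
 T=\partial_t-\tfrac12\mu Z,\qquad X_1=T+a(\partial_y+Z),\qquad X_2=-T+b(\partial_y-Z),\\
 S=\tfrac12(X_1+X_2)+wZ=c(\partial_y+\gamma Z),\qquad\text{where }\gamma=\tau+w/c .
\end{gather*}
Let $F_0$ be the norm whose unit ball is the convex hull of $\pm X_1,\pm X_2,\pm S,\pm T$, and let $\mathcal D$ be the dual unit ball.

The reflection $(t,y,z)\mapsto(-t,y,-z)$ exchanges $X_1$ and $X_2$, preserves $S$, and reverses $T$. The maps $(t,y,z)\mapsto(t,y+y_0,e^{2y_0}z+z_0)$ preserve all four fields. Moreover the coefficients are independent of $t$ on each of the half-lines $|t|\ge1$. So pointwise estimates reduce to the compact set $\{|t|\le1,\ y=z=0\}$. This is what we use when we argue by compactness.

The next lemma says, in effect, that a geodesic of $F_0$ can only switch to a direction along which $y$ grows more slowly.

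\begin{lemma}\label{lma:bracket}
Let $U,V\in\{\pm X_1,\pm X_2,\pm S,\pm T\}$ with $U\ne\pm V$. Then $[U,V]=(Uy-Vy)Y$ for a continuous field $Y$. Moreover, $p(Y)\ge0$ for all $p\in\mathcal D$ with $p(U)=p(V)=1$.
\end{lemma}

\begin{proof}
We have $[\partial_y,Z]=2Z$, $[T,\partial_y]=\mu Z$ and $[T,Z]=0$. With $\Xi=w'-2bw-c\beta+ak$, this gives
\begin{align*}
 [X_1,X_2]&=k(X_1+X_2)-2c\beta Z, & [X_1,T]&=-\tfrac{a'}a(X_1-T)-a\mu Z,\\
 [S,X_2]&=kS+(\Xi-k(a+w))Z, & [X_2,T]&=-\tfrac{b'}b(X_2+T)-b\mu Z,\\
 [X_1,S]&=[S,X_2]+4cwZ, & [S,T]&=-kS-c(\mu+\gamma')Z .
\end{align*}
The equality $Uy=Vy$ occurs only at $t=0$, for two of $X_1,S,X_2$ or for their negatives. Near $t=0$ we have $w=\beta=0$ and $k=a-b$, so $Y=2S$ for the three pairs from $X_1,S,X_2$. There $p(U)=p(V)=1$ implies $p(S)=1$, as required.

By symmetry, it remains to prove the following for $t\ge0$. If $U$ precedes $V$ in the list $X_1,S,X_2,T$, and if $p\in\mathcal D$, $p(U)=1$ and $p(V)=\pm1$, then $\pm p([U,V])\ge0$.

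We first check that
\begin{equation}\label{Xi}
 \gamma'\ge0\ \text{ on }[0,\infty),\qquad \Xi\ge4acw(2t-1)^+\ \text{ on }[0,\tfrac45].
\end{equation}
On $[0,\frac12]$ we have $\gamma=(1-\chi)t+\chi\gamma_0$, where $\gamma_0=(1+t)^3(1-t)-1\ge t$ is increasing. Also $w_0'-2bw_0-c+ak=0$, so $\Xi=\chi'w_0+(1-\chi)ak\ge0$. On $[\frac12,\frac45]$ we use $w\le\frac14$ and $w'\ge-1$. They give $\gamma'\ge t^2-t/2\ge0$ and $\Xi-ac(2t-1)\ge tac-1-b/2\ge0$. For $t\ge\frac45$ we have $\gamma=\tau$.

Write $p_1,p_2,p_S,p_T\in[-1,1]$ for the values of $p$ on the four fields, and $\zeta=p(Z)$. Then
\begin{equation}\label{rel}
 2\zeta=(1-\tau)p_1-(1+\tau)p_2-2p_T,\qquad p_S=\tfrac12(p_1+p_2)+w\zeta .
\end{equation}

\emph{Pairs with $V=T$.} If $p_T=\pm1$, then $\pm\zeta\le0$. As $a'\ge0\ge b'$, this settles $U=X_1$ and $U=X_2$. By \eqref{Xi} it also settles $U=S$ with $p_T=-1$. If $p_S=p_T=1$, then \eqref{rel} forces $p_1=p_2=1$, $\zeta<0$ and $w=0$. At such a point $[S,T]=\frac12([X_1,T]+[X_2,T])$, and the previous cases apply.

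\emph{The pair $X_1,X_2$.} If $p_2=1$, then $w\zeta\le0$, and hence $\beta\zeta\le0$. If $p_2=-1$, then $\zeta\ge0$. In both cases the sign is correct.

\emph{The pairs $S,X_2$ and $X_1,S$.} The value $p(V)=-1$ is impossible, since $|w\zeta|<1$. Let $p(V)=1$. If $w=0$, both brackets equal $kS$. If $w>0$, then $\zeta\ge0$, and the remaining one of $p_1,p_2$ equals $1-2w\zeta$. For the pair $S,X_2$, the relation \eqref{rel} then gives $(a+w)\zeta\le1$, so $p([S,X_2])\ge\Xi\zeta\ge0$. For the pair $X_1,S$ it gives $(a-(2a-1)w)\zeta\le1$, so
\[
 p([X_1,S])\ge(\Xi+4cw-2akw)\zeta=(\Xi-4acw(2t-1))\zeta\ge0 .\qedhere
\]
\end{proof}

\subsection{Separation in the unit ball}
A \emph{path} is a Lipschitz curve $(t(s),y(s),z(s))$, $s\in[0,1]$, which starts at $o$ and has $F_0$-speed at most $1$. We call it \emph{high} if $1-e^{-y(1)}>1/\Lambda$, that is, if $e^{y(1)}>(3+2\sqrt2)/2$. Put
\[
 s_0=2\sqrt2-2,\qquad \ell=1-s_0=0.1715\ldots
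\]
The purpose of the coordinate $z$ is that the endpoint of a high path remembers the sign of $t(s_0)$.

\begin{lemma}\label{lma:sep}
Every high path has $t(s_0)\ne0$. If $\eps$ is small enough, two high paths with the same endpoint have the same sign of $t(s_0)$.
\end{lemma}

\begin{proof}
Since $|\dot t|\le1$, for both claims it is enough to consider high paths with $|t_1|\le\ell$, where $t_1=t(1)$. Along them $|t|<3/5$, so $\tau=t$. Write the velocity as $u_1X_1+u_2X_2+u_SS+u_TT$, where the absolute values of the coefficients have sum at most $1$. We use the functions
\[
 A(\sigma)=\frac{2+\sigma}{2-\sigma},\qquad
 \Gamma(\sigma)=\int_0^\sigma A^2=\frac{8\sigma}{2-\sigma}+8\log\Big(1-\frac\sigma2\Big)+\sigma .
\]
They satisfy $(\log A)'(\sigma)=c(\sigma/2)$, $A(\sigma+\sigma')\ge A(\sigma)A(\sigma')$ and $A^2\ge1+2\Gamma$.

\emph{Step 1: there is a long excursion.} We have
\begin{equation}\label{ydot}
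 (1-t^2)\dot y-t\dot t=u_1+u_2+u_S-tu_T\le1 .
\end{equation}
Extend $t(s)$ to $[0,1+\ell]$ by returning to $0$ at unit speed and then staying there. Integrating \eqref{ydot} gives
\[
 y(1)\le1+|t_1|-\log(1+|t_1|)+\int_0^{1+\ell}(c-1)\,ds .
\]
Let $\phi(l)=\log A(l)-l$. Then
\[
 \log\tfrac{3+2\sqrt2}2=1+\ell-\log(1+\ell)+\phi(s_0)+\phi(2\ell).
\]
Since the path is high and $|t_1|\le\ell$, we conclude that
\begin{equation}\label{gain}
 \int_0^{1+\ell}(c-1)\,ds>\phi(s_0)+\phi(2\ell)>0.0563 .
\end{equation}
A component of $\{t\ne0\}$ of length $l$ contributes at most $\phi(l)$ to this integral. The function $\phi$ is convex and $1+\ell=s_0+2\ell$. Hence some component $(s_1,s_2)$ is longer than $s_0$. Then $s_1<2\ell<s_0<s_2$, which proves the first claim.

Outside $(s_1,s_2)$ we have $|t|\le\ell$. Inside it, $|t|$ reaches $1/4$ before time $1$. Otherwise the integral in \eqref{gain} would be at most $\phi(\frac12)+(\frac12+\ell)/15<0.0557$.

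\emph{Step 2: a bound at the endpoint.} Define
\[
 Q_\pm=\tfrac12(e^{2y}-1)\pm\Big(z+\tfrac12e^{2y}\int_0^t\mu\Big).
\]
We claim that if $t(s_0)>0$, then at the endpoint
\begin{equation}\label{Q}
 Q_+\le\Gamma(1+t_1)+\tfrac14\big(\Gamma(1-|t_1|)-\Gamma(s_0)\big)-0.087+O(\eps).
\end{equation}

Along the path $|\int_0^t\mu|\le\eps$. So, up to errors $O(\eps)$ with absolute constants,
\[
 X_1Q_+=2ae^{2y},\qquad SQ_+=(a+w)e^{2y},\qquad X_2Q_+=TQ_+=0 .
\]
We omit these errors for the rest of this step. Put $\sigma=s+t$ and $E=(1+t)e^y$. Then
\[
 2u_1^++2u_T^++|u_S|\le\dot\sigma,\qquad |u_S|\le1-|\dot t|=\dot\sigma-2\dot t^+ .
\]
It follows that
\begin{equation}\label{rates}
 \dot E/E=2cu_1+cu_S+bu_T\le c\dot\sigma,\qquad
 \dot Q_+\le E^2\big(\Phi\dot\sigma-2b^2\bar w\,\dot t^+\big).
\end{equation}
Here $\bar w=w_0$ on $[0,\frac12]$, $\bar w=w^+$ elsewhere, and $\Phi=b^2(a+\bar w)$. The last bracket in \eqref{rates} is nonnegative. We have
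\[
 \Phi=1\text{ on }[0,\tfrac12],\qquad \Phi\le1.08\text{ on }[\tfrac12,\tfrac35],\qquad \Phi\le\min\{1+\tfrac32|t|,\tfrac54\}\text{ on }[-\ell,0].
\]

For $s\le s_1$ we have $c\le1.031$ and $\sigma\le2\ell$, so $E^2\le1.022A(\sigma)^2$. Where $t<0$ we also have $|t|\le(s_1-\sigma)/2$. By Chebyshev's integral inequality, at time $s_1$
\[
 Q_+\le1.022\int_0^{s_1}A(\sigma)^2\big(1+\tfrac34(s_1-\sigma)\big)d\sigma\le1.022\big(1+\tfrac38s_1\big)\Gamma(s_1)\le1.16\,\Gamma(s_1).
\]

By \eqref{ydot}, $E\le A(s_1)$ at time $s_1$. After that time $|t|\le\sigma/2$, so \eqref{rates} gives $E\le A(\sigma)$. If $s>s_1$ and $t<0$, then $s>s_2$ and $\sigma\in[s_0,1-|t_1|]$. If $t>\frac12$, then $\sigma>1$. Thus the integral of $A(\sigma)^2\Phi\dot\sigma$ over $[s_1,1]$ is at most
\[
 \Gamma(1+t_1)-\Gamma(s_1)+\tfrac14\big(\Gamma(1-|t_1|)-\Gamma(s_0)\big),
\]
plus the term $0.08(\Gamma(1+\ell)-\Gamma(1))<0.16$ if $t$ exceeds $\frac12$.

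On $(s_1,s_2)$ we have $\sigma\ge s_1+2t$. So if $t$ reaches a level $t_*\le\frac12$, the integral of $2A(\sigma)^2b^2\bar w\,\dot t^+$ over $[s_1,1]$ is at least
\[
 A(s_1)^2\int_0^{t_*}2A(2t)^2b^2w_0\,dt=A(s_1)^2\big(\Gamma(2t_*)+1-(1-t_*)^{-2}\big).
\]
The last bracket exceeds $0.087$ for $t_*=\frac14$, and it exceeds $0.45$ for $t_*=\frac12$. The second value absorbs the extra term $0.16$ when that term occurs. Finally, $0.087A(s_1)^2\ge0.087+0.16\,\Gamma(s_1)$. Adding up these estimates gives \eqref{Q}.

\emph{Step 3: conclusion.} Suppose that two high paths with opposite signs of $t(s_0)$ have the same endpoint. Add \eqref{Q} for one of them to the reflected inequality for the other. This gives
\[
 e^{2y(1)}-1=Q_++Q_-\le\Big[\Gamma(1+|t_1|)+\tfrac32\Gamma(1-|t_1|)-\tfrac12\Gamma(s_0)\Big]-0.174+O(\eps).
\]
The bracket is convex in $|t_1|\in[0,\ell]$. From the values
\[
 \Gamma(s_0)=2.2068\ldots,\qquad\Gamma(1)=3.4548\ldots,\qquad\Gamma(1+\ell)=5.4342\ldots
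\]
we see that it is less than $7.642$ at both ends. Hence $e^{2y(1)}-1\le7.468+O(\eps)$. But a high path has $e^{2y(1)}-1>7.492$.
\end{proof}

\subsection{Smoothing}
Fix $y_1$ so large that all paths stay in $\{y<y_1\}$ and $e^{-y_1}<\eps/4$.

\begin{lemma}\label{lma:smooth}
For every sufficiently small $\delta>0$ there is a smooth reversible Finsler metric $F$ on $\R^3$ such that $(1-\eps)F_0\le F\le(1+\eps)F_0$ on $\{-1\le y\le y_1\}$, and
\[
 \ddot y<(1+2\delta)\dot y^2
\]
along unit speed geodesics. The metric is independent of $z$, and it is independent of $t$ on each of the half-lines $|t|\ge1$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_4$ be the fields $X_1,X_2,S,T+v\partial_y$, where $v>0$ is small. For a large even integer $q$ consider the dual norm
\[
 H(p)=e^{\delta y}\Big(\sum_ip(U_i)^q\Big)^{1/q}.
\]
On the given slab it is as close as we like to the dual norm of $F_0$. We compute along the Hamiltonian flow of $H$ on $\{H=1\}$. By symmetry we may work at a point with $y=z=0$. We change the signs of the $U_i$ so that $p_i=p(U_i)\in[0,1]$ there.

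Put $s_i=U_iy$, and write $[U_i,U_j]=(s_i-s_j)Y_{ij}$ with $Y_{ii}=0$. Hamilton's equations give $\dot y=\sum_i p_i^{q-1}s_i$ and
\begin{equation}\label{ham}
\begin{split}
 (1+2\delta)\dot y^2-\ddot y=\sum_{i,j}(p_ip_j)^{q-2}\Big[&p_ip_jR_{ij}\\
 &+\frac{q-1}2D_{ij}\big((s_i-s_j)p(Y_{ij})+\delta D_{ij}\big)\Big],
\end{split}
\end{equation}
where
\[
 D_{ij}=s_ip_j-s_jp_i,\qquad R_{ij}=(1+\delta)s_is_j-\tfrac12(U_is_j+U_js_i).
\]

We have $R_{ij}>0$ whenever $s_i=s_j$. For $i=j$ this follows from $X_1a\le a^2$, $X_2b\le b^2$, $Sc=0$ and $v\ne0$. For $i\ne j$ we have $t=0$, $s_is_j=1$ and $U_is_j\le0$. By compactness $R_{ij}\ge c_1-C(s_i-s_j)^2$. Here and below $c_1,c_2,C>0$ do not depend on $q$.

Put $\eta=2-p_i-p_j$, so that $D_{ij}=s_i-s_j+O(\eta)$. The fields $Y_{ij}$ converge as $v\to0$, because $a,b,c\ge\frac12$. By Lemma \ref{lma:bracket} and compactness we can therefore fix $v$ and $\eta_0\in(0,\frac12)$ so that $p(Y_{ij})\ge-\delta/2$ whenever $\eta\le\eta_0$. In that case
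\[
 D_{ij}\big((s_i-s_j)p(Y_{ij})+\delta D_{ij}\big)\ge\tfrac\delta4(s_i-s_j)^2-C\eta^2 .
\]
So for large $q$ the square bracket in \eqref{ham} is at least $c_2-Cq\eta^2$. With a larger $C$ this also holds for $\eta>\eta_0$. Since $\sum_ip_i^{q-2}\ge1$ and $p_ip_j\le e^{-\eta}$, the sum in \eqref{ham} is at least $c_2-O(1/q)$. We fix $q$ so that it is positive.

The strict inequality survives two further small changes. We replace $w$ by a $C^1$-close smooth function supported in $(-1,1)$, and we add a small multiple of $e^{2\delta y}\sum_ip(U_i)^2$ to $H^2$. Then $H$ is smooth and strongly convex, and we let $F$ be its dual.
\end{proof}

Next we close up the space.

\begin{lemma}\label{lma:cap}
If $\delta$ is small, the metric $F$ can be changed in $\{y>y_1\}$ so that there is a smooth function $f$ with the following properties. The set $\{f\le2\}$ is compact and lies in $\{y\ge-1\}$. On it $f$ has positive second derivative along unit speed geodesics. Finally, $|f-e^{-y}|\le\eps$ at all points of $\{y\ge-1\}$ that lie on paths.
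\end{lemma}

\begin{proof}
Interpolate, by a convex combination depending on $y$, between $H^2$ on $\{y\le y_1+1\}$ and the Euclidean $|p|^2$ on $\{y\ge y_1+2\}$. Call the result $\hat H^2$. We use the dual norm $e^{\psi(y)}\hat H$. At a covector with $\dot y=0$, this factor changes $\ddot y$ to
\[
 e^{2\psi}\big(\ddot y-\tfrac12\psi'\,\partial_p^2(\hat H^2)(dy,dy)\big).
\]
Take $\psi=0$ for $y\le y_1$ and $\psi'>0$ afterwards. Let $\psi'$ be large on $[y_1+1,y_1+2]$, and equal to $1/y$ for $y\ge y_1+3$. Then $\ddot y<0$ whenever $\dot y=0$.

For $y\ge y_1+3$ the metric is a multiple of the hyperbolic metric of the half-space. Write $x=(t,y,z)$. The function $1/y$ and its image $|x|^2/y$ under inversion both have positive definite Hessian there.

By compactness there is a smooth $\omega(y)>0$ with $\ddot y<\omega\dot y^2$ everywhere. We can take $\omega=1+2\delta$ for $y\le y_1$, $\omega\ge1$ up to $y_1+1$, and $\omega=2/y$ for $y\ge y_1+4$. The function
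\[
 G(y)=\int_y^\infty\exp\Big(-\int_0^{s}\omega\Big)ds
\]
then has positive second derivative along geodesics, and it is a multiple of $1/y$ for $y\ge y_1+4$. If $\delta$ is small and $\omega$ is large on $[y_1+1,y_1+3]$, then $|G-e^{-y}|\le\eps/2$ on $[-1,y_1]$.

Put $f=G(y)(1+\eta^2|x|^2)$ with a small $\eta>0$. The set $\{f\le2\}$ is compact and lies in $\{y\ge-1\}$. For $y\ge y_1+4$, the function $f$ is a positive combination of $1/y$ and $|x|^2/y$. On the rest of $\{f\le2\}$ the quantity $\eta|x|$ is bounded, so the first two derivatives of $1+\eta^2|x|^2$ are $O(\eta)$. Hence all the claims hold for small $\eta$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove that $\liminf_NC(N,\lambda)^{1/N}\ge\Lambda$ when $1\le\lambda<\Lambda$. Let $\eps$ be small. Let $X$ be the component of $\{f\le1+\eps\}$ which contains $o$, with its length metric.

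By the convexity of $f$, shortest curves in $\{f\le2\}$ between points of $X$ are geodesics, and they stay in $X$. Enlarge $F$ outside $\{f\le3/2\}$ so that it is complete and so that curves from $X$ which leave $\{f\le2\}$ are longer than the diameter of $X$. Then $X$ is a domain as in Section \ref{sec:finsler}. Put
\[
 h=1+2\eps-f,\qquad m=h^{N-4}\mathcal L^3|_X .
\]
If $\Psi_0$ is the weight of $\mathcal L^3$, then $\Psi=\Psi_0-(N-4)\log h$. The Cauchy--Schwarz inequality gives
\[
 \mathrm{Ric}_N\ge\mathrm{Ric}+\Psi_0''-(\Psi_0')^2-(N-4)h''/h .
\]
On the compact unit tangent bundle of $X$ we have $h>0$ and $h''<0$. So $(X,d,m)$ is a $CD(0,N)$ space for all large $N$. Only the measure depends on $N$.

Let $r=(1-\eps)/\lambda$, $B=B(o,r)$ and $B'=B(o,\lambda r)$. Every point of $B'$ is the endpoint of a path, so $h=1-e^{-y}+O(\eps)$ on $B'$. Along a path $\dot y\le1/(1-|t|)\le1/(1-s)$. Hence $h\le1/\lambda+O(\eps)$ on $B$.

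Let $K_\pm$ be the set of endpoints of paths with $1-e^{-y(1)}\ge1/\Lambda+\eps$ and $\pm t(s_0)\ge0$. These sets are compact, and by Lemma \ref{lma:sep} they are disjoint. Take a smooth function $u$ equal to $\pm1$ near $K_\pm$, and let $g$ be the dual norm of $du$. On $B'$ the function $g$ is bounded, and it vanishes unless $h\le1/\Lambda+O(\eps)$.

The integral curves of $X_1$ and $X_2$ from $o$ have $t=\pm s$ and $1-e^{-y}=s$ for $s\le1-\eps$, and they lie in $X$. At $s=1-2\eps$ they are in $B'$, and there $h=1-O(\eps)$. At $s=(1-2\eps)/\lambda$ they are in $B\cap K_\pm$, and there $h=1/\lambda-O(\eps)$. Thus, for large $N$, each of $\{u=1\}$ and $\{u=-1\}$ carries at least the fraction $(1-O(\eps))^N$ of $m(B)$, and $m(B')\ge(1-O(\eps))^N$. Consequently
\[
 \dashint_B|u-\langle u\rangle_B|\,dm\ge(1-O(\eps))^N,\qquad
 \dashint_{B'}g\,dm\le\big(1/\Lambda+O(\eps)\big)^N .
\]
So $\liminf_NC(N,\lambda)^{1/N}\ge\Lambda-O(\eps)$. Letting $\eps\to0$ completes the proof.
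\end{proof}

\begin{thebibliography}{99}
\bibitem{B} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.
\bibitem{CM} F. Cavalletti and A. Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. \textbf{21} (2017), 603--645.
\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.
\bibitem{HM} B.-X. Han and E. Milman, \emph{Sharp Poincar\'e inequalities under measure contraction property}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 1401--1428.
\bibitem{K} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no. 1180.
\bibitem{LV07} J. Lott and C. Villani, \emph{Weak curvature conditions and functional inequalities}, J. Funct. Anal. \textbf{245} (2007), 311--333.
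\bibitem{LV09} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. (2) \textbf{169} (2009), 903--991.
\bibitem{O} S. Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 211--249.
\bibitem{R1} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 477--494.
\bibitem{R} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012), 896--924.
\bibitem{S} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.
\end{thebibliography}

\end{document}
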